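# Optimal Expected Distortion for a Binary Source over Composite Channels with a Dominant State

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider transmission of a binary symmetric source over a composite binary symmetric channel with bandwidth expansion, where only the receiver knows the channel state. We determine the minimum expected Hamming distortion exactly, for any finite set of states, whenever one state is sufficiently likely and does not support lossless transmission. A systematic digital code designed for that state is optimal. It achieves the Shannon limit $D$ in the design state and in every better state, and achieves $D*\beta$ in a worse state with crossover probability $\beta$.

The converse holds for all codes at all blocklengths. It shows that any improvement in another state costs a proportional loss in the design state. For two states this identifies both ends of the optimal distortion tradeoff, and shows that each end is exactly optimal over an interval of state probabilities.

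## I. Introduction

A composite channel draws its state once and keeps it for the whole transmission. If the transmitter does not know the state, a single encoder has to serve all states, and a natural performance metric is the distortion averaged over them. Liang, Goldsmith and Effros [1] showed that source-channel separation can fail under this metric. Their main example was a binary symmetric source (BSS) sent over a two-state composite binary symmetric channel (BSC), with $b>1$ channel uses per source symbol. They compared layered, Wyner-Ziv and residue splitting schemes, and found that the best of these changes with the state probabilities. They did not determine the optimum.

The problem is equivalent to broadcasting a source to several receivers. For $b=1$, uncoded transmission is optimal in all states at once. For $b\ne1$, inner bounds come from systematic and hybrid digital-analog schemes [2], [3]. Outer bounds use the auxiliary variable technique of Reznic, Feder and Zamir [4], which was developed for the binary problem by Khezeli and Chen [5] and by Kochman, Ordentlich and Polyanskiy [6]. These bounds show that no code is optimal in two states when $b>1$, but they leave a gap even at the end of the tradeoff. Roozbehani and Polyanskiy [7] study the related two-point limits for erasure channels. To our knowledge, the optimum in the example of [1] was not known for any nondegenerate state distribution.

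In this work we find the optimum on an open set of state distributions, for every bandwidth ratio and every pair of crossover probabilities allowed in [1]. The result extends to any finite number of states. The optimal code is simple, and our contribution is the converse.

The converse has two parts. For a better state, we show that a nearly optimal code is nearly digital: its channel input can be recovered in the design state, so a cleaner output reveals little more. For a worse state, we show that a competitive decoder essentially copies individual channel outputs, and that its deviations from copying cannot help. Both statements are proved with errors linear in the excess distortion. This linearity is what gives exact optimality when the other states have positive probability.

Section II gives the model and the standard tools. Section III states the main results. Section IV proves the converse for better states. Section V establishes a correlation inequality, which Section VI uses to prove the converse for worse states. Section VII concludes.

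## II. System Model and Performance Metrics

### A. Expected Distortion

Bits take values in $\{\pm1\}$ and logarithms are natural. Let $h$ be the binary entropy function, and write
$$C(\alpha)=\ln2-h(\alpha),\qquad R(D)=\ln 2-h(D),\qquad x*y=x(1-y)+y(1-x).$$

The source $S$ is uniform on $\{\pm1\}^k$. A code consists of an encoder $X=f(S)\in\{\pm1\}^n$ with $n\le bk$, and one decoder for each channel state. In state $\beta$ the channel is BSC$(\beta)$, and $d(\beta)$ denotes the expected fraction of source bits reconstructed incorrectly. For a distribution $p$ on a finite set $\mathcal A\subset(0,1/2)$, the *expected distortion* is
$$D^e=\inf\sum_{\beta\in\mathcal A}p(\beta)\,d(\beta),$$
where the infimum is over all blocklengths and codes. Randomized codes are mixtures of deterministic ones, so they do no better.

### B. Background: Information Inequalities

For random vectors, write $\langle u,v\rangle=\mathbb E\sum_iu_iv_i$ and $\|u\|^2=\langle u,u\rangle$. For an observation $O$, let $\operatorname{mmse}(u|O)=\|u-\mathbb E[u|O]\|^2$. For $A\in\{\pm1\}^r$, define the entropy deficit
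$$\operatorname{Def}(A|O)=r\ln2-H(A|O).$$
A single bit with mean $x$ has deficit
$$J(x)=\sum_{r\ge1}\frac{x^{2r}}{2r(2r-1)}\le x^2 .$$
We use four known results.

*1) Pinsker's inequality.* Let $Q$ be a product law on $\{\pm1\}^r$ whose mean vector $\bar a$ is a function of $O$. The chain rule and Jensen's inequality give
$$\|\mathbb E[A|O]-\bar a\|^2\le\sum_i\mathbb E\big(\mathbb E[A_i|O,A^{i-1}]-\bar a_i\big)^2\le2\,\mathbb E\,D_{\rm KL}(P_{A|O}\|Q).\tag{1}$$

*2) Contraction.* Let $A'$ be obtained from $A$ through BSC$((1-\rho)/2)$, with noise independent of $(A,O)$. Mrs. Gerber's lemma [8] and $J(\rho x)\le\rho^2J(x)$ give
$$\operatorname{Def}(A'|O)\le\rho^2\operatorname{Def}(A|O).\tag{2}$$

*3) Gaussian observations.* Write $u^{[t]}=\sqrt t\,u+G$, where $G$ is a fresh standard Gaussian vector. The I-MMSE relation [9] gives
$$\tfrac t2\operatorname{mmse}(u|O,u^{[t]})\le I(u;u^{[t]}|O)\le\tfrac t2\operatorname{mmse}(u|O).\tag{3}$$

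*4) The biased Friedgut-Kalai-Naor (FKN) theorem.* Let $W$ have independent bits, each with probabilities $\beta$ and $1-\beta$ in some order. If a $\{\pm1\}$-valued function of $W$ has mean square distance $\epsilon$ from the affine functions, then it equals a constant or some $\pm W_j$, except with probability at most $c_\beta\epsilon$. The unbiased case is in [10]. This form follows from [11, Theorem 2] by taking the sign of the one-variable approximation, and enlarging $c_\beta$ to cover large $\epsilon$.

## III. Optimality of Systematic Digital Coding under Expected Distortion Metric

### A. Main Results

Fix $b>1$ and a *design state* $\alpha\in(0,1/2)$ with $bC(\alpha)<\ln2$. Its Shannon limit $D$ solves $R(D)=bC(\alpha)$, so that $0<D<\alpha$. Define
$$D^\sharp(\beta)=\begin{cases}D,&\beta\le\alpha,\\ D*\beta,&\beta>\alpha.\end{cases}$$

**Theorem 1.** *For every finite set $\mathcal A\subset(0,1/2)$ containing $\alpha$, there is an $\epsilon_0>0$ such that*
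$$D^e=\sum_{\beta\in\mathcal A}p(\beta)D^\sharp(\beta)\qquad\text{whenever }p(\alpha)\ge1-\epsilon_0.$$

The converse follows from an inequality that involves only two states.

**Theorem 2.** *For every $\beta\in(0,1/2)$ there is a constant $\Gamma(\beta)\in[0,\infty)$, depending only on $b,\alpha,\beta$, such that every code of every blocklength satisfies*
$$d(\beta)\ge D^\sharp(\beta)-\Gamma(\beta)\,[d(\alpha)-D].\tag{4}$$
*For $\alpha/2\le\beta<\alpha$ one can take $\Gamma(\beta)=c\,(\alpha-\beta)$, where $c$ depends only on $b,\alpha$.*

It would not suffice to treat codes with $d(\alpha)\to D$. A bound with $\sqrt{d(\alpha)-D}$ on the right of (4) would handle those codes, but would not determine $D^e$ for any $p(\alpha)<1$.

**Proof of Theorem 1:**

*Achievability:* Use one random codebook for both quantization and transmission, with the first $k$ bits of each codeword serving as the source reconstruction. In states $\beta\le\alpha$ the receiver decodes the codeword. In the other states it outputs the first $k$ received bits. Details are in Appendix A.

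*Converse:* Shannon's converse gives $d(\alpha)\ge D$. By Theorem 2,
$$\sum_\beta p(\beta)\big[d(\beta)-D^\sharp(\beta)\big]\ge\Big[p(\alpha)-\sum_{\beta\ne\alpha}p(\beta)\Gamma(\beta)\Big]\,[d(\alpha)-D].$$
The right side is nonnegative when $p(\alpha)$ is close enough to one. ∎

### B. Example: The Two-State Composite BSC

As in [1], let the states $0<\alpha_1<\alpha_2<1/2$ have probabilities $1-p$ and $p$, with $b>1$ and $bC(\alpha_1)<\ln2$. Let $D_1^*,D_2^*$ be the two Shannon limits. Taking each state in turn as the design state, we obtain $p_0>0$ and $p_1<1$ such that
$$D^e=\begin{cases}(1-p)D_1^*+p\,(D_1^**\alpha_2),&0\le p\le p_0,\\ D_2^*,&p_1\le p\le1.\end{cases}$$

In the second range, ordinary Shannon separation for the bad state is optimal among all joint schemes. By the last statement of Theorem 2, we can take $p_1=O(\alpha_2-\alpha_1)$ as $\alpha_1\uparrow\alpha_2$. Thus for every fixed $p>0$, separation is exactly optimal once the two states are close enough.

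For the values used in [1], namely $b=2$, $\alpha_1=0.25$ and $\alpha_2=0.45$, we have $D_1^*\approx0.155$ and $D_2^*\approx0.429$. The table lists the bad-state distortion when the good state attains $D_1^*$.

| Bound or scheme | Bad-state distortion |
|---|---|
| Shannon lower bound | 0.429 |
| Lower bound of [6], with its binary symmetric auxiliary variable | 0.431 |
| **Exact optimum** | **0.466** |
| Capacity versus outage code of [1] | 0.500 |

## IV. Converse for Better Channel States

Let $Y$ be the output in the design state and $\phi=\phi(Y)$ the reconstruction. Put
$$\theta=1-2\alpha,\qquad\tau=1-2D>\theta,\qquad\lambda=\ln\frac{1-D}{D},\qquad\delta=k\,[d(\alpha)-D].$$
The letter $c$ denotes constants that do not depend on the code or the blocklength.

Let $Q$ be the product law with mean $\tau\phi(Y)$. Then
$$\mathbb E D_{\rm KL}(P_{S|Y}\|Q)=kh(D)+\lambda\delta-H(S|Y).$$
Since $k\ln2-H(S|Y)=H(Y)-nh(\alpha)$ and $nC(\alpha)\le kR(D)$, we obtain
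$$\mathbb E D_{\rm KL}(P_{S|Y}\|Q)+\operatorname{Def}(Y)\le\lambda\delta.\tag{5}$$
By convexity, any reconstruction $\hat S$ with $kD+x$ expected errors satisfies
$$I(S;\hat S)\ge kR(D)-\lambda x.\tag{6}$$
Finally, for a bit $A$ and its output $A'$ through BSC$(\gamma)$, bounding relative entropy by $\chi^2$-divergence gives
$$I(A;A')\le\frac{\operatorname{Var}(A)}{4\gamma(1-\gamma)}.\tag{7}$$

### A. Nearly Optimal Codes Are Nearly Digital

**Lemma 1.** *Let $M=\frac12\operatorname{mmse}(X|Y)$ and $\nu=\frac12\operatorname{mmse}(\phi|X)$. Then $M+\nu\le c\delta$.*

**Proof:** We bound each of $M$ and $\nu$ in terms of the other.

*Bound on $M$:* Draw $\tilde S$ afresh from the posterior of $S$ given $Y$, and let $\tilde X=f(\tilde S)$. Let $Y'$ be a second output of BSC$(\alpha)$ with input $X$ and fresh noise. Then $M$ is the expected Hamming distance between $X$ and $\tilde X$, and $\nu$ is that between $\phi(Y)$ and $\phi(Y')$.

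The vector $\phi(Y')$ reconstructs $\tilde S$ with at most $kD+\delta+\nu$ expected errors. The Markov chain $\tilde S-Y-X-Y'$ and (6) give
$$I(\tilde X;Y|X)\le I(\tilde S;Y)-I(\tilde S;X)\le nC(\alpha)-I(\tilde S;Y')\le\lambda(\delta+\nu).$$

Let $T=\{j:X_j\ne\tilde X_j\}$. Exchanging $X$ and $\tilde X$ shows that $\mathbb E\sum_{j\in T}X_jY_j=0$. Put $\kappa=(1-\alpha)/\alpha$. Apply the Donsker-Varadhan inequality to $P_{Y|X,\tilde X}$ against $P_{Y|X}$, with test function $-\frac12(\ln\kappa)\sum_{j\in T}X_jY_j$. After averaging, it gives
$$I(\tilde X;Y|X)\ge M\ln\frac1{2\sqrt{\alpha(1-\alpha)}}.$$
Therefore
$$M\le c(\delta+\nu).\tag{8}$$

*Bound on $\nu$:* Let $\eta_i=\mathbb E[S_i|Y,S^{i-1}]$. By (1) and (5),
$$\|\eta-\tau\phi\|^2\le2\lambda\delta.\tag{9}$$
Write $\partial_j$ for the difference between the values at $y_j=1$ and $y_j=-1$, and $\nabla=(\partial_j)_j$. Given $(Y_{-j},S^{i-1})$, each value of $Y_j$ has probability at least $\alpha$. Pinsker's inequality therefore gives
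$$I(S_i;Y_j|Y_{-j},S^{i-1})\ge\tfrac12\alpha(1-\alpha)\,\mathbb E(\partial_j\eta_i)^2 .$$
The left sides sum over $i$ to $I(X_j;Y_j|Y_{-j})$. Observing $Y_j$ changes any posterior probability by a factor between $1/\kappa$ and $\kappa$, so $\operatorname{Var}(X_j|Y_{-j})\le\kappa^2\operatorname{Var}(X_j|Y)$. Using (7) and summing over $j$,
$$\sum_i\mathbb E|\nabla\eta_i|^2\le cM.\tag{10}$$

Choose $\tau_1\in(\theta,\tau)$; this is where $b>1$ is used. Let $g_i$ be $\eta_i/\tau_1$ clipped to $[-1,1]$, and let $B_i=\{|\eta_i|<\tau_1\}$. By (9),
$$\|g-\phi\|^2+\sum_i\Pr(B_i)\le c\delta.$$

Flipping one output changes the posterior log odds of $S_i$ by at most $2\ln\kappa=2\ln\frac{1+\theta}{1-\theta}$. Hence one flip cannot move $\eta_i$ from $[\tau_1,1]$ to $[-1,-\tau_1]$. Every edge of the cube along which $g_i$ changes thus has an endpoint in $B_i$.

Given $S$, the bits of $Y$ are independent. Lemma 3 in Appendix B, the Cauchy-Schwarz inequality and (10) now give
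$$\operatorname{mmse}(g|S)\le c\sum_i\mathbb E\big[\mathbf 1_{B_i}|\nabla g_i|\big]\le c\sqrt{\delta M}.$$
Since $\operatorname{mmse}(\phi|X)=\operatorname{mmse}(\phi|S)$, we get $\nu\le c(\delta+\sqrt{\delta M})$. Together with (8), this proves the lemma. ∎

Taking the most likely value of each bit, we obtain $\{\pm1\}$-valued vectors $F=F(X)$ and $\hat X=\hat X(Y)$ with
$$\sum_i\Pr(F_i\ne\phi_i)+\sum_j\Pr(\hat X_j\ne X_j)\le c\delta.\tag{11}$$

### B. Proof of Theorem 2 for $\beta<\alpha$

Let $\gamma=\min\{\beta,\alpha/2\}$ and $s=(\alpha-\beta)/(\alpha-\gamma)$. Let $Y''$ be the output of BSC$(\gamma)$ with input $X$ and fresh noise. Replace each $Y_j$ by $Y''_j$ independently with probability $s$. The result $Y^\beta$ is an output of BSC$(\beta)$.

Revealing $Y$ and the replaced positions can only increase information. So (7) and Lemma 1 give
$$I(S;Y^\beta)\le I(S;Y)+s\sum_jI(X_j;Y_j''|Y)\le kR(D)+\frac{c\,s\,\delta}{\gamma(1-\gamma)}.$$
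Now (6) yields (4). For $\beta\ge\alpha/2$ we have $\gamma=\alpha/2$, which gives the stated form of $\Gamma(\beta)$. ∎

## V. A Correlation Inequality for Worse Channel States

Fix $0<\rho<\theta$, and obtain $W$ from $Y$ through a further BSC, so that $\mathbb E[W|X]=\rho X$. Define
$$\mathcal Q(u,v)=\langle u,v\rangle-\tfrac\rho2\big(\|u\|^2+\|v\|^2\big).$$
If $X$ were uniform, Witsenhausen's theorem [12] would give $\mathcal Q(u(X),v(W))\le0$ for centered $u$, with equality only for linear functions. Here $X$ is a codeword, and only its noisy version $Y$ is nearly uniform. This is the property of good codes studied in [13]. We show that it is enough.

We consider sequences of systems, each with a scale $K>0$, and suppress the sequence index. The scale need not be comparable to the blocklength. We write $u\approx u'$ if $\|u-u'\|^2=o(K)$.

Let $V$ be side information, with the channel noises independent of $(X,V)$. Let $\Lambda(v)$ be the squared distance from $v$ to the vectors that are affine in $W$, with coefficients depending on $(X,V)$. Equivalently, $\Lambda(v)$ is the expected Fourier weight of $v$ above level one, under the product law of $W$ given $(X,V)$.

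**Theorem 3.** *Suppose $\operatorname{Def}(Y|V)=o(K)$. Let $u=u(X,V)$ and $v=v(W,V)$ satisfy $\|u\|^2+\|v\|^2=O(K)$ and*
$$\mathbb E[u|V,u^{[\epsilon]}]\approx0\quad\text{for every sequence }\epsilon\to0.\tag{12}$$
*Then along a subsequence $\lim\mathcal Q(u,v)/K\le0$. If this limit is zero, then $\Lambda(v)=o(K)$ along that subsequence.*

The proof splits the channel uses into small random classes. The inputs on any two classes, together with all of $W$, are close in relative entropy to the same variables for a uniform input. To pass from relative entropy to conditional expectations, we use a Gaussian form of Montanari's pinning argument [14].

### A. Stable Estimates

Call a vector $w$ *stable given $O$* if $\mathbb E[w|O,O']\approx\mathbb E[w|O]$ whenever $I(w;O'|O)=o(K)$.

**Lemma 2.** *Let $\|w\|^2=O(K)$ and fix finitely many observations. Along a subsequence there is $\epsilon\to0$ such that $w$ is stable given $(O,w^{[\epsilon]})$ for each of these observations $O$.*

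**Proof:** The functions $t\mapsto\operatorname{mmse}(w|O,w^{[t]})/K$ are bounded and nonincreasing. Pass to a subsequence on which they converge to $f_O(t)$ for all rational $t>0$. Choose $\epsilon\to0$ so slowly that $T=w^{[\epsilon]}$ satisfies $\operatorname{mmse}(w|O,T)/K\to f_O(0+)$ for each $O$.

Suppose $I(w;O'|O,T)=o(K)$. For fixed rational $t>0$, (3) gives
$$\begin{aligned}\operatorname{mmse}(w|O,T,O')&\ge\tfrac2tI(w;w^{[t]}|O,T,O')\\&\ge\tfrac2tI(w;w^{[t]}|O,T)-o(K)\\&\ge\operatorname{mmse}(w|O,T,w^{[t]})-o(K)\ \ge\ Kf_O(2t)-o(K).\end{aligned}$$
Letting $t\downarrow0$ shows that $O'$ reduces the mean square error by only $o(K)$. ∎

### B. Proof of Theorem 3

*Step 1: Observations.* Fix an integer $m\ge4/(\theta^2-\rho^2)$. Assign each channel use to one of $m$ classes uniformly at random, independently of everything else.

A *pattern* is a vector $a\in\{0,1,2\}^m$ with at most one entry equal to 2. Patterns are ordered coordinatewise, and $e_l$ denotes the $l$th unit vector. On class $l$, the observation $O_a$ contains:

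- nothing if $a_l=0$;
- the outputs $W_{(l)}$ if $a_l=1$;
- both $W_{(l)}$ and the inputs $X_{(l)}$ if $a_l=2$.

Every $O_a$ also contains the partition and $V'=(V,u^{[\epsilon]})$. By Lemma 2 we choose $\epsilon\to0$ so that $u$ is stable given every $O_a$. By (3), $\Delta:=\operatorname{Def}(Y|V')=o(K)$. Write $u_a=\mathbb E[u|O_a]$.

Let $A$ be the union of two classes, and let $P^\circ$ be the law of $(X,W)$ for a uniform input. We claim
$$\mathbb E\,D_{\rm KL}\big(P_{X_A,W|O_0}\,\big\|\,P^\circ_{X_A,W}\big)\le\Delta.\tag{13}$$
With $s=2/m$, the series for $J$ gives
$$(1-s)J(\rho x)+sJ(x)\le J(\theta x).$$
The left side is the output divergence, for an input of mean $x$, of the channel that reports the class of $j$ together with $X_j$ if $j\in A$ and $W_j$ otherwise.

Replace the outputs $Y_j$ by outputs of this channel, one at a time. Placing the replaced output last in the chain rule shows that the divergence from the uniform-input law never increases. Adjoining $W_A$ to $X_A$ adds no divergence. This proves (13).

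*Step 2: Orthogonal decomposition.* Let $a,a'$ be patterns and $a''$ their coordinatewise minimum. Under $P^\circ$, the observations $O_a$ and $O_{a'}$ are independent given $O_{a''}$. Hence (13) gives $I(O_a;O_{a'}|O_{a''})\le\Delta$.

Use Lemma 2 to choose a vanishing Gaussian observation $T$ of $u_a$ such that $u_a$ is stable given $(O_{a''},T)$. Since $T$ is generated from $O_a$, we have $I(u_a;O_{a'}|O_{a''},T)\le\Delta$. Therefore
$$\mathbb E[u_a|O_{a'},T]\approx\mathbb E[u_a|O_{a''},T]\approx\mathbb E[u|O_{a''},T]\approx u_{a''}.$$
The last two steps use the stability of $u$ given $O_a$ and given $O_{a''}$, together with $I(u_a;T)=o(K)$. Taking inner products with $u_{a'}$ gives
$$\langle u_a,u_{a'}\rangle=\|u_{a''}\|^2+o(K).\tag{14}$$

There are finitely many patterns. So we may pass to a subsequence on which (14) holds for all pairs and the limits
$$G(a)=\lim\|u_a\|^2/K,\qquad E=\lim\|u\|^2/K$$
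exist. Define $\hat u_z$ and $\mu(z)$ by Möbius inversion:
$$u_a=\sum_{z\le a}\hat u_z,\qquad G(a)=\sum_{z\le a}\mu(z).$$
Inverting (14) and the identity $\langle u,u_a\rangle=\|u_a\|^2$ gives
$$\langle\hat u_z,\hat u_{z'}\rangle/K\to\mu(z)\mathbf 1\{z=z'\},\qquad\langle u,\hat u_z\rangle/K\to\mu(z).$$
Thus $\mu\ge0$, and expanding $\|u-\sum_z\hat u_z\|^2\ge0$ shows that $\sum_z\mu(z)\le E$. By (12), $\mu(0)=0$.

*Step 3: Contraction on one class.* Let $a\in\{0,1\}^m$ have $a_l=0$. We claim
$$G(a+e_l)-G(a)\le\rho^2\,[G(a+2e_l)-G(a)].\tag{15}$$
Choose $t\to0$ with $\Delta=o(tK)$, and let $T=u^{[t]}$. By (2) and (13),
$$I(T;W_{(l)}|O_a)\le\operatorname{Def}(W_{(l)}|T,O_a)\le\rho^2\operatorname{Def}(X_{(l)}|T,O_a)\le\rho^2\big[I(T;X_{(l)}|O_a)+\Delta\big].$$
The two mutual informations equal $I(u;T|O_a)-I(u;T|O_{a+re_l})$ for $r=1$ and $r=2$ respectively. By (3) and stability, every pattern $z$ satisfies
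$$I(u;T|O_z)=\tfrac{tK}2\,[E-G(z)+o(1)].$$
Dividing by $tK/2$ proves (15).

*Step 4: The inequality.* Let $\mathbf 1$ be the all-ones pattern and $\mathbf 1_{<l}=e_1+\dots+e_{l-1}$. Let $\mathcal P$ be the set of nonzero patterns in which a 2 can occur only as the last nonzero entry. Apply (15) with $a=\mathbf 1_{<l}$ and sum over $l$:
$$G(\mathbf 1)\le\rho^2\mu(\mathcal P)\le\rho^2E.\tag{16}$$
Since $v$ is a function of $O_{\mathbf 1}$,
$$\mathcal Q(u,v)=-\frac\rho2\Big\|v-\frac{u_{\mathbf 1}}\rho\Big\|^2-\frac{\rho^2\|u\|^2-\|u_{\mathbf 1}\|^2}{2\rho}.$$
This proves the first assertion, along a subsequence on which $\mathcal Q/K$ converges.

*Step 5: The equality case.* If the limit is zero, then $v\approx u_{\mathbf 1}/\rho$ and both inequalities in (16) are tight. So $\mu$ vanishes outside $\mathcal P$, and (15) is an equality for each $a=\mathbf 1_{<l}$.

For $l<l'$, subtract that equality from (15) with $a=\mathbf 1_{<l}+e_{l'}$. We obtain
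$$\mu\{z\le a+e_l:\ z_l=z_{l'}=1\}\le\rho^2\,\mu\{z\le a+2e_l:\ z_l\ge1,\ z_{l'}=1\}.$$
Patterns with $z_l=2$ and $z_{l'}=1$ lie outside $\mathcal P$. The two sets therefore have the same mass, which must be zero. Every pattern $z\le\mathbf 1$ with at least two ones lies in such a set, by taking $l,l'$ to be its last two nonzero positions. Hence
$$v\approx\rho^{-1}\sum_lu_{e_l}.$$

Given $X$, $V'$ and the partition, each $u_{e_l}$ depends only on $W_{(l)}$. The sum thus has no Fourier weight on sets that meet two classes. The Fourier coefficients of $v$ do not depend on the partition, and a set of size at least two meets two classes with probability at least $1/2$. Therefore
$$\Lambda(v)\le2\Big\|v-\rho^{-1}\sum_lu_{e_l}\Big\|^2=o(K).\qquad∎$$

We record one more consequence of Step 1. The proof of (13) also applies with $V$ in place of $V'$. Condition on $W$, apply (1), and sum over the classes to get
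$$\|\mathbb E[X|W,V]-\rho W\|^2\le2m\operatorname{Def}(Y|V).\tag{17}$$

## VI. Converse for Worse Channel States

We now prove Theorem 2 for $\beta>\alpha$. Put $\rho=1-2\beta$, and let $\psi=\psi(W)\in\{\pm1\}^k$ be the reconstruction in state $\beta$. Its gain over the claimed optimum is
$$g=\langle S,\psi\rangle-\rho\tau k=2k\,[D*\beta-d(\beta)].$$
Suppose no finite $\Gamma(\beta)$ works. Then there is a sequence of codes with $g>0$ and $\delta=o(g)$. Choose the scale
$$K=g+\Lambda(\psi),$$
so that $\delta=o(K)$. Here $\Lambda(\psi)$ is computed given $X$, and side information generated from $X$ does not change it.

Applying Theorem 3 to the whole decoder would leave an error $o(k)$, which may be much larger than $g$. We therefore subtract the part of the decoder that copies channel outputs and apply the theorem to the remainder. This will show that both terms of $K$ are $o(K)$, a contradiction.

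### A. The Decoder Nearly Copies Channel Outputs

Set $W_0=1$. The FKN theorem, applied for each value of $X$, gives *labels* $(\sigma_i(X),j_i(X))\in\{\pm1\}\times\{0,\dots,n\}$ with
$$\sum_i\Pr\big(\psi_i\ne\sigma_i(X)W_{j_i(X)}\big)=O(K).\tag{18}$$
We show that these labels can be described approximately using only $o(K)$ information.

Draw $\tilde X$ afresh from the posterior of $X$ given $W$. The joint probability of $(x,\tilde x,w)$ is
$$P(x)P(\tilde x)P(w|x)P(w|\tilde x)/P(w).$$
Flipping one bit of $w$ changes it by a factor of at most $((1-\beta)/\beta)^3$.

Suppose the $i$th labels of $x$ and $\tilde x$ differ. Then there is a position, depending only on $(i,x,\tilde x)$, with the following property: for every $w$, the two functions given by the labels disagree either at $w$ or at $w$ with that position flipped. At that point one of them disagrees with $\psi_i$. By (18) and the bounded probability ratio, $X$ and $\tilde X$ have $O(K)$ differing labels in expectation.

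Represent each label by a signed unit coordinate vector in $\mathbb R^{n+1}$, and concatenate these into a vector $\ell=\ell(X)$. We have shown that $\operatorname{mmse}(\ell|W)=O(K)$.

Choose $\epsilon\to0$ with $\delta=o(\epsilon K)$, and let $V=\ell^{[\epsilon]}$. By (3), $I(X;V|W)=O(\epsilon K)$. By (2) and (5),
$$I(V;W)\le\operatorname{Def}(W|V)\le(\rho/\theta)^2\operatorname{Def}(Y|V)\le(\rho/\theta)^2\,[I(X;V)+\lambda\delta].$$
Since $I(X;V)=I(V;W)+I(X;V|W)$ and $\rho<\theta$, it follows that $I(X;V)=O(\epsilon K)$. Then (3) gives $\operatorname{mmse}(\ell|V)=O(K)$.

Round each block of $\mathbb E[\ell|V]$ to the nearest label. From now on $(\sigma_i,j_i)$ denotes this label, which is a function of $V$. We have
$$\sum_i\Pr(\psi_i\ne\sigma_iW_{j_i})=O(K),\qquad I(X;V)=o(K).\tag{19}$$

For any side information $V'$ generated from $X$ with $I(X;V')=o(K)$, conditioning on $V'$ increases each term of (5) by $o(K)$. With (1), this gives
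$$\operatorname{Def}(Y|V')=o(K),\qquad\mathbb E[S|Y,V']\approx\tau\phi.\tag{20}$$

### B. Subtracting the Copied Outputs

Fix an integer $L$ with $\sqrt{2/L}\le\rho\tau/2$. Call an index $i$ *crowded* if $j_i=0$ or if at least $L$ indices share the position $j_i$. Let $N$ be the expected number of crowded indices. Define
$$(\xi_i,\omega_i)=\begin{cases}(0,0),&i\text{ crowded},\\(\sigma_iX_{j_i},\ \sigma_iW_{j_i}),&\text{otherwise}.\end{cases}$$
With $F$ as in (11), put
$$u=F-\xi,\qquad v=\psi-\omega.$$
Checking the possible values of each coordinate, and using (19),
$$\|v\|^2=N+O(K),\qquad\|u\|^2\ge N,\qquad\langle F,u\rangle\ge\max\{N,\tfrac12\|u\|^2\}.\tag{21}$$

We have $\mathbb E[\omega|S,V]=\rho\xi$. Also $\langle S,\phi\rangle=\tau k-2\delta$, so (11) gives $\langle S,F\rangle\le\tau k+c\delta$. Therefore
$$0<g\le\langle S,v\rangle-\rho\langle S,u\rangle+o(K).\tag{22}$$

Next we replace $S$ by $\tau F$. If $w$ is a function of $(Y,W,V)$, then (20) gives $|\langle S-\tau\phi,w\rangle|\le o(\sqrt K)\|w\|$. This applies directly to $v$.

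For $u$, first replace $F$ by $\phi$ and $X$ by $\hat X$ in its definition. Each channel position is used fewer than $L$ times in $\xi$, so by (11) this changes $O(\delta)$ bounded entries in expectation. We conclude that
$$|\langle S-\tau F,w\rangle|\le o(\sqrt K)\|w\|+o(K)\qquad\text{for }w\in\{u,v\}.\tag{23}$$

We now show that $u$ and $v$ are small. Let $T$ consist of $V$ and the outputs $W_{j_i}$ for crowded $i$. Given $V$, it contains at most $N/L$ further random bits on average. By (1),
$$\|\mathbb E[S|T]\|^2\le2I(S;T)\le 2N/L+o(K).$$
By (19), apart from $O(K)$ entries in expectation, $v_i$ equals $\sigma_iW_{j_i}$ on crowded indices and zero elsewhere. The Cauchy-Schwarz inequality gives
$$\langle S,v\rangle\le\sqrt{N\,(2N/L+o(K))}+O(K)\le\tfrac12\rho\tau N+o(\sqrt K)\|u\|+O(K).$$
Substituting into (22), and using (21) and (23),
$$\tfrac14\rho\tau\|u\|^2\le o(\sqrt K)\|u\|+O(K).$$
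Hence $\|u\|^2$, $N$ and $\|v\|^2$ are all $O(K)$.

Equations (22) and (23) now give
$$g\le\tau\big[\langle F,v\rangle-\rho\langle F,u\rangle\big]+o(K)=\tau\,\mathcal Q(F,\psi)+o(K),$$
where we used $\langle F,\omega\rangle=\rho\langle F,\xi\rangle$ and $\|F\|^2=\|\psi\|^2=k$. Expand the quadratic form:
$$\mathcal Q(F,\psi)=\mathcal Q(\xi,\omega)+\langle u,\omega-\rho\xi\rangle+\langle v,\xi-\rho\omega\rangle+\mathcal Q(u,v).$$
The first two terms vanish, because $\mathbb E[\omega|X,V]=\rho\xi$ and $\|\omega\|=\|\xi\|$. By (17) and (20), the third has absolute value at most
$$\sqrt L\,\|v\|\,\|\mathbb E[X|W,V]-\rho W\|=o(K).$$
Thus
$$0<g\le\tau\,\mathcal Q(u,v)+o(K).\tag{24}$$

### C. Proof of Theorem 2 for $\beta>\alpha$

To apply Theorem 3, it remains to check (12). Let $V'=(V,u^{[t]})$ for any sequence $t\to0$. By (3) and (19), $I(X;V')=o(K)$, so (20) applies.

By (1), $\mathbb E[S|V']\approx0$. With (20) and (11), this gives $\mathbb E[F|V']\approx0$. Similarly, (1) and (20) give $\theta\,\mathbb E[X|V']=\mathbb E[Y|V']\approx0$. Therefore
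$$\|\mathbb E[\xi|V']\|^2\le L\,\|\mathbb E[X|V']\|^2=o(K).$$
This proves (12).

Theorem 3 and (24) now show that, along a subsequence, $\mathcal Q(u,v)=o(K)$ and $g=o(K)$. The equality case of Theorem 3 gives $\Lambda(v)=o(K)$. Since $\omega$ is linear in $W$ given $V$, we have $\Lambda(\psi)=\Lambda(v)$. Hence
$$K=g+\Lambda(\psi)=o(K),$$
a contradiction. The case $\beta=\alpha$ is Shannon's converse, so Theorem 2 is proved. ∎

## VII. Conclusions

We determined the minimum expected distortion of a BSS over a composite BSC with bandwidth expansion, when one state is sufficiently likely and has a positive Shannon limit. The optimal scheme needs only a digital interface at the transmitter. The channel code must carry the quantized source word in systematic form, and the receiver must pass on the corresponding raw outputs when it cannot decode.

The result does not give the entire distortion region. Intermediate state probabilities and bandwidth compression remain open. For worse states the constant $\Gamma(\beta)$ comes from an argument by contradiction, so we obtain no numerical value for the threshold $p_0$.

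## Appendix A: Systematic Digital Code Structure

The code uses the systematic principle of [2], applied to the quantized source. Using one codeword for both compression and transmission is the idea of hybrid coding [15].

Fix $D'\in(D,1/2)$. Choose $R'$ and $\alpha'\in(\alpha,1/2)$ with $R(D')<R'<bC(\alpha')$, and let $n=\lfloor bk\rfloor\ge k$.

*Random codebook generation:* Draw $\lceil e^{kR'}\rceil$ independent uniform words from $\{\pm1\}^n$.

*Encoding:* Send the first codeword whose first $k$ bits are within distance $kD'$ of $S$. Since $R'>R(D')$, one exists with probability tending to one. Otherwise send any codeword.

*Decoding:* If $\beta\le\alpha$, find the unique codeword within distance $n\alpha'$ of the output and return its first $k$ bits. If $\beta>\alpha$, return the first $k$ output bits.

Condition on $S$, on successful encoding, and on the selected index and word. Every other codeword is then either uniform, or uniform on a set of probability at least $1/2$. For $\beta\le\alpha$, the decoding error probability is therefore at most
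$$o(1)+2\lceil e^{kR'}\rceil e^{-nC(\alpha')}\to0,$$
and the distortion is at most $D'+o(1)$. For $\beta>\alpha$ the distortion is at most $D'*\beta+o(1)$. Some codebook does at least as well as the ensemble average of $\sum_\beta p(\beta)d(\beta)$. Letting $D'\downarrow D$ proves achievability.

## Appendix B: A Variance Inequality on the Cube

The following is a variant of Talagrand's isoperimetric inequality [16], proved by the standard semigroup method.

**Lemma 3.** *Let $Y$ have independent bits, each with probabilities $\alpha$ and $1-\alpha$ in some order. Let $g:\{\pm1\}^n\to[-1,1]$, and let the set $B$ contain an endpoint of every edge along which $g$ changes. Then*
$$\operatorname{Var}g(Y)\le c_\alpha\,\mathbb E\big[\mathbf 1_B|\nabla g|\big].$$

**Proof:** Obtain $Y^t$ from a point $y$ by resampling each coordinate with probability $1-e^{-t}$, and let $P_tg(y)=\mathbb Eg(Y^t)$. Then
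$$\operatorname{Var}g=\alpha(1-\alpha)\int_0^\infty\sum_j\mathbb E[\partial_jg\,\partial_jP_tg]\,dt.$$

We have $\partial_jP_tg(y)=e^{-t}\,\mathbb E\,\partial_jg(Y^t)$. The coordinates of $Y^t$ are independent, with variances at least $4\alpha(1-\alpha)(1-e^{-t})$. Bessel's inequality for the standardized coordinates gives the pointwise bound
$$|\nabla P_tg|\le\frac{e^{-t}}{\sqrt{\alpha(1-\alpha)(1-e^{-t})}}.$$

The product $|\partial_jg\,\partial_jP_tg|$ is the same at both ends of an edge in direction $j$, and it vanishes unless one end lies in $B$. The probabilities of the two ends differ by a factor of $(1-\alpha)/\alpha$. Hence
$$\sum_j\mathbb E|\partial_jg\,\partial_jP_tg|\le\alpha^{-1}\,\mathbb E\big[\mathbf 1_B|\nabla g|\,|\nabla P_tg|\big].$$
The pointwise bound is integrable in $t$, which proves the lemma. ∎
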